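\documentclass[11pt,a4paper,reqno]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Quantum Periods and TBA from a Truncated Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $W=x+x^{-1}+y+y^{-1}$ with $yx=qxy$ be the quantized mirror polynomial
of local $\mathbb P^1\times\mathbb P^1$. Chervov, Gaiur, Galkin,
Levkovich-Maslyuk, Rubtsov and Shakirov proved that the formal solution of a
quadratic TBA equation generates all diagonal coefficients of $(1-TW)^{-1}$.
We give a short direct proof of their theorem. First, we truncate the
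resolvent to its terms of negative degree and apply $1-TW$, which leaves two
boundary terms. Second, we read off two homogeneous components of the
resulting identity: one relates the TBA function to the diagonal
coefficients, and the other is the TBA equation. The proof is the same for
every $q\neq0$. Finally, we apply it with a general mass parameter and to
local $\mathbb P^2$.
\end{abstract}

\section{Introduction}

The mirror curve of a toric Calabi--Yau threefold becomes a difference
operator upon quantization, and its periods become functions of the
deformation parameter $q$ \cite{ACDKV}. These quantum periods link refined
topological strings with spectral theory \cite{GHM} and with enumerative
geometry \cite{GRZZ}. For local $\mathbb P^1\times\mathbb P^1$ they also
appear in ABJM theory \cite{HMMO,KM}, where they meet the Thermodynamic Bethe
Ansatz (TBA) equations of \cite{Zam,TW}. This paper concerns the algebraic
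form of that connection established in \cite{CGGLRS}.

\paragraph{Noncommutative variables and the resolvent.}
For invertible variables with $yx=qxy$, put
\[
W=x+x^{-1}+y+y^{-1},\qquad R=(1-TW)^{-1}=\sum_{n\geq0}T^nW^n .
\]
We write $[x^ay^b]$ for the coefficient in the basis of ordered monomials.
Up to normalization, the quantum A-period is $F(T)=[x^0y^0]\log(1-TW)$, see
\cite[Theorem~2.24]{GRZZ}. It is determined by $[x^0y^0]R=1-TF'(T)$. The
series $[x^my^m]R$, $m\in\Z$, are the \emph{diagonal coefficients} of $R$.

\paragraph{TBA equation and the main result.}
With $S(z)=2+z+z^{-1}$, the TBA equation is
\begin{equation}\label{eq:TBA}
\eta(T,z)^2=1+T^2S(z)\bigl(\eta(T,z)+\eta(T,qz)\bigr)
                     \bigl(\eta(T,z)+\eta(T,q^{-1}z)\bigr).
\end{equation}
The main theorem of \cite{CGGLRS}, Theorem~4.3 there, says the following.
If $q^m\neq-1$ for all $m\in\Z$, then
\begin{equation}\label{eq:main}
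\eta(T,z)=\sum_{m\in\Z}\frac{2q^{-m(m-1)/2}}{1+q^m}\;z^m\;[x^my^m]R
\end{equation}
is the unique formal solution of \eqref{eq:TBA} with $\eta=1+O(T^2)$.

We deduce this from one identity. Let $\deg x^ay^b=a-b$, let $R_k$ be the
part of $R$ of degree $k$, and split $W$ into $A=x+y^{-1}$ and $B=x^{-1}+y$.
Then
\begin{equation}\label{eq:intro-cut}
\sum_{k<0}R_k=TR\,(BR_0-AR_{-1}).
\end{equation}
The components of \eqref{eq:intro-cut} in degrees $0$ and $-1$ give the
theorem.

\paragraph{Earlier proofs and related work.}
There are two proofs in \cite{CGGLRS}. The first, in Section~4 there,
obtains a linear $q$-difference equation for \eqref{eq:main} with the help
of an anti-involution. It returns to the quadratic equation through a lemma
valid for generic $q$ and a normalization at $z=-1$, and then specializes
$q$. The second, in Sections~5 and~6, decomposes lattice walks into
primitive ones, sums these by two infinite continued fractions, and verifies
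separately that a quotient of the fractions solves \eqref{eq:TBA}. For the
zero mode, the relation with the period was proposed in \cite{HMMO}, derived
in the ABJM case in \cite{KM}, and generalized in \cite{Huang20,DuHuang}.
Huang \cite{Huang26} recently proved it in general. He solves an auxiliary
$q$-Riccati equation, expresses $\eta$ as an infinite sum of shifted
products of that solution, and compares constant terms.

The proof below reaches the quadratic equation directly, and its only
ingredients are homogeneous components of $R$. It needs no linearization,
continued fraction, auxiliary Riccati solution or symmetry of $W$, and no
passage through generic $q$.

Several ideas in it are borrowed. The grading, the splitting $W=A+B$, the
commutation rule \eqref{eq:swap} (in a slightly different form), the
expression $\eta=1+2TAR_{-1}$ and the uniqueness argument all appear in
\cite[Section~4]{CGGLRS}. Cutting off a solution and applying the resolvent
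to the boundary terms is the usual geometric resolvent method for
Schr\"odinger operators \cite{Kirsch}. Equation~\eqref{eq:quad} below is a
counterpart of the classical identity
\[
\bigl(2a(n)G(n,n+1)-1\bigr)^2=1+4a(n)^2G(n,n)\,G(n+1,n+1)
\]
for the Green function of a Jacobi operator \cite[Chapter~4]{BGHT}, which
also underlies the matrix resolvent of the Toda lattice \cite{DY}. Our
contribution is to obtain the whole theorem from \eqref{eq:intro-cut} inside
the quantum torus. No result of the works cited is assumed in the proof.

\paragraph{Organization of the paper.}
Section~\ref{sect:torus} fixes the notation. Section~\ref{sect:TBA} proves
the theorem. Section~\ref{sect:other} applies the argument to other mirror
curves, and Section~\ref{sect:concl} concludes.

\paragraph{Use of generative AI.}
The argument and the text were produced by an AI system.

\section{The quantum torus and its grading}\label{sect:torus}

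Let $\Bbbk$ be a field of characteristic zero and $q\in\Bbbk^\times$. This
covers a complex number $q$, as well as an indeterminate $q$ with
$\Bbbk=\mathbb C(q)$. The quantum torus
$\K=\Bbbk\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy)$ has the basis $x^ay^b$,
$a,b\in\Z$, and is graded by $\deg x^ay^b=a-b$. We extend the grading
coefficientwise to $\K[[T]]$, with $T$ central of degree zero.

Put $z=xy$. Since $x^my^m\cdot z=q^mx^{m+1}y^{m+1}$, induction in both
directions gives
\begin{equation}\label{eq:zm}
x^my^m=q^{-m(m-1)/2}z^m,\qquad m\in\Z .
\end{equation}
Hence the series of degree zero form the \emph{commutative} ring
$\Bbbk[z^{\pm1}][[T]]$. As $x^{-1}zx=yx=qz$, conjugation by $x$ acts on this
ring as the shift
\[
\sigma f(z):=x^{-1}f(z)\,x=f(qz).
\]
We need a single commutation rule. If $\deg U=1$ and $\deg V=-1$, then $Vx$
and $x^{-1}U$ have degree zero and so commute. Therefore
\begin{equation}\label{eq:swap}
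VU=(Vx)(x^{-1}U)=(x^{-1}U)(Vx)=\sigma(UV).
\end{equation}

The elements $A=x+y^{-1}$ and $B=x^{-1}+y$ have degrees $1$ and $-1$, and
satisfy
\[
A+B=W,\qquad AB=2+z+z^{-1}=S .
\]
Let $R_k$ be the component of degree $k$ of $R=(1-TW)^{-1}$. It contains only
the powers $T^n$ with $n\geq|k|$ and $n\equiv k \pmod 2$. In degree $k$, the
equality $(1-TW)R=1$ reads
\begin{equation}\label{eq:rec}
R_k-TAR_{k-1}-TBR_{k+1}=\delta_{k,0}.
\end{equation}
We name two series of degree zero:
\[
H=R_0=1+O(T^2),\qquad K=AR_{-1}=O(T).
\]

\section{Solving the TBA equation}\label{sect:TBA}

In terms of $\sigma$, equation \eqref{eq:TBA} is
$\eta^2-1=T^2S\,(\eta+\sigma\eta)(\eta+\sigma^{-1}\eta)$.

\begin{lemma}[Uniqueness]\label{lem:unique}
Equation \eqref{eq:TBA} has at most one solution
$\eta\in1+T\,\Bbbk[z^{\pm1}][[T]]$.
\end{lemma}

\begin{proof}
Write $\eta=1+\sum_{n\geq1}\eta_nT^n$. The coefficient of $T^n$ in
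\eqref{eq:TBA} expresses $2\eta_n$ through $\eta_1,\dots,\eta_{n-1}$.
\end{proof}

\begin{lemma}[Truncation]\label{lem:cut}
The series $N=\sum_{k<0}R_k$ satisfies
\begin{equation}\label{eq:cut}
N=TR\,(BH-K).
\end{equation}
\end{lemma}

\begin{proof}
We compute $(1-TW)N$ degree by degree. It has no terms of positive degree,
and its component of degree $0$ is $-TAR_{-1}=-TK$. By \eqref{eq:rec}, its
component of degree $-1$ is $R_{-1}-TAR_{-2}=TBH$, and all lower components
vanish. Thus $(1-TW)N=T(BH-K)$. Multiply by $R$ on the left.
\end{proof}

\begin{theorem}[All modes of the TBA solution]\label{thm:main}
For every $q\in\Bbbk^\times$, the unique solution of \eqref{eq:TBA} in
$1+T\,\Bbbk[z^{\pm1}][[T]]$ is $\eta=1+2TK$. It is a series in $T^2$, and
\begin{equation}\label{eq:modes}
(1+q^m)\,[z^m]\eta=2q^{-m(m-1)/2}\,[x^my^m]R,\qquad m\in\Z .
\end{equation}
In particular, if $q^m\neq-1$ for all $m$, the solution is the series
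\eqref{eq:main}.
\end{theorem}

\begin{proof}
Set $\eta=1+2TK$. This is a series in $T^2$ because $R_{-1}$ is odd in $T$.

\medskip\noindent
\emph{Step 1 -- Degree $0$.}
The component of degree $0$ of \eqref{eq:cut} is $0=T(R_1BH-HK)$. Since $H$
is invertible and commutes with $K$, we get $R_1B=K$. Then $BR_1=\sigma K$
by \eqref{eq:swap}. The case $k=0$ of \eqref{eq:rec} becomes
$H=1+T(K+\sigma K)$, that is,
\begin{equation}\label{eq:lin}
\eta+\sigma\eta=2H .
\end{equation}
By \eqref{eq:zm}, the coefficient of $z^m$ in \eqref{eq:lin} is
\eqref{eq:modes}.

\medskip\noindent
\emph{Step 2 -- Degree $-1$.}
The component of degree $-1$ of \eqref{eq:cut} is $R_{-1}=T(HBH-R_{-1}K)$.
Multiplying by $A$ on the left gives
\[
K+TK^2=T\,(AHB)\,H .
\]
By \eqref{eq:swap}, $\sigma(AH\cdot B)=BA\cdot H=(\sigma S)H$, so
$AHB=S\,\sigma^{-1}H$. As $\eta^2-1=4T(K+TK^2)$, we obtain
\begin{equation}\label{eq:quad}
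\eta^2-1=4T^2S\,H\,\sigma^{-1}H .
\end{equation}
Substituting \eqref{eq:lin} into \eqref{eq:quad} gives \eqref{eq:TBA}.
Uniqueness is Lemma~\ref{lem:unique}.
\end{proof}

\paragraph{The zero mode.}
For $m=0$, formula \eqref{eq:modes} gives the quantum period:
$\CT_z\eta=1-TF'(T)$.

\paragraph{The picture.}
Lemma~\ref{lem:cut} has a counting interpretation, which the proof does not
use. Read a word in $A$ and $B$ from right to left as a walk on $\Z$ that
starts at $0$, with steps $+1$ and $-1$ respectively. The series
$R\cdot TB\cdot R_0$ counts each walk once for each of its steps from $0$ to
$-1$. The series $R\cdot TA\cdot R_{-1}$ counts it once for each of its
steps from $-1$ to $0$. These two kinds of steps alternate. So the
difference of the two counts is $1$ if the walk ends below $0$, and $0$
otherwise. This is \eqref{eq:cut}.

\section{Other quantum mirror curves}\label{sect:other}

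The argument used only the degrees of $A$ and $B$, and it also allows a term
of degree zero in $W$.

\begin{theorem}\label{thm:general}
Let $W=A+C+B$, where $A,C,B\in\K$ are homogeneous of degrees $1,0,-1$. Put
$S=AB$ and $R=(1-TW)^{-1}$. Then $\eta=1+2TAR_{-1}$ is the unique solution
in $1+T\,\Bbbk[z^{\pm1}][[T]]$ of
\begin{equation}\label{eq:genTBA}
\eta^2-1=\frac{T^2S}{(1-TC)(1-T\sigma^{-1}C)}\,
(\eta+\sigma\eta)(\eta+\sigma^{-1}\eta),
\end{equation}
and it satisfies $\eta+\sigma\eta=2(1-TC)R_0$.
\end{theorem}

\begin{proof}
In \eqref{eq:rec} the term $R_k$ is replaced by $(1-TC)R_k$. Multiplication
by $C$ preserves degrees, so again $(1-TW)N=T(BH-K)$, and \eqref{eq:cut}
holds. The series $H=1+O(T)$ is still invertible. Hence the derivations of
$BR_1=\sigma K$ and of \eqref{eq:quad} are unchanged. The case $k=0$ of the
recursion now gives $\eta+\sigma\eta=2(1-TC)H$, and substituting this into
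\eqref{eq:quad} gives \eqref{eq:genTBA}. Uniqueness follows as in
Lemma~\ref{lem:unique}.
\end{proof}

\paragraph{General mass.}
For $W=\mu(x+x^{-1})+y+y^{-1}$ with $\mu\neq0$, we have $C=0$ and
$S=\mu\,(z+z^{-1}+\mu+\mu^{-1})$. Then \eqref{eq:genTBA} is equation (2.8)
of \cite{Huang20}, with modulus $\mu T^2$ and mass $\log\mu$. The modes of
its solution satisfy \eqref{eq:modes}.

\paragraph{Local $\mathbb P^2$.}
For $W=x+y+x^{-1}y^{-1}$ we have $S=z$ and $C=q^{-1}z^{-1}$. In the variable
$X=q^{-1/2}T/z$, equation \eqref{eq:genTBA} is the local $\mathbb P^2$ case
of equation (3.12) of \cite{DuHuang}, with modulus $q^{-1/2}T^3$. Its
solution determines all diagonal coefficients of the resolvent through
$R_0=(\eta+\sigma\eta)/\bigl(2(1-TC)\bigr)$.

\section{Conclusions and open problems}\label{sect:concl}

The correspondence of \cite{CGGLRS} follows from two homogeneous components
of the identity \eqref{eq:cut}. The normalization factors in \eqref{eq:main}
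come from \eqref{eq:zm} and from inverting $1+\sigma$ in \eqref{eq:lin}.
Theorem~\ref{thm:general} answers the question of \cite{CGGLRS} on other
mirror curves as far as the all-mode correspondence is concerned, for
polynomials whose terms have degrees $1$, $0$ and $-1$.

\paragraph{Wider Newton polygons.}
If the degrees in $W$ range from $-r$ to $s$, with $r,s\geq1$, then
$(1-TW)N$ is supported in the $r+s$ degrees $-r,\dots,s-1$. TBA-like
equations of higher degree are known for three-term operators
\cite{OZ,DuHuang}, and their period relation is proved in \cite{Huang26}. We
have not determined for which wider polygons the truncation identity reduces
to a single scalar equation.

\end{document}
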